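\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathsf M}
\newcommand{\W}{\mathsf W}
\newcommand{\PP}{\mathsf P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[On rational equivalence of stable objects]{On rational equivalence of stable objects on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marian and Zhao proved that two points of a moduli space of Bridgeland-stable objects on a K3 surface are rationally equivalent exactly when the two objects have the same second Chern class in the Chow group of the surface. We give a short proof, in which the self-intersection formula replaces the degeneracy-locus calculation behind the original argument.
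\end{abstract}

\maketitle

Shen, Yin and Zhao conjectured in \cite{SYZ} that rational equivalence of points in a moduli space of stable objects on a K3 surface can be tested on the surface itself. Marian and Zhao \cite{MZ} derived this from Markman's formula for the diagonal of the moduli space, which rests on an excess Porteous calculation on a blow-up. This note proves their theorem without that calculation. We work over $\mathbb C$ and, as in \cite{SYZ}, take stability conditions in Bridgeland's component $\mathrm{Stab}^{\dagger}(X)$.

\begin{theorem}[Marian--Zhao]
Fix a smooth projective K3 surface $X$, a primitive Mukai vector $v$, and a $v$-generic stability condition $\sigma$. Write $\M=\M_\sigma(v)$ for the moduli space of $\sigma$-stable objects of class $v$. Then for all $F_1,F_2\in \M$,
$$[F_1]=[F_2]\ \text{ in } CH_0(\M)\quad\iff\quad c_2(F_1)=c_2(F_2)\ \text{ in } CH_0(X).$$
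\end{theorem}

There is nothing to prove if $\M$ is empty or a point. Otherwise $\M$ is a smooth connected projective variety of dimension $m=\langle v,v\rangle+2\geq 2$, deformation equivalent to the Hilbert scheme of $m/2$ points on a K3 surface (\cite{Y}, \cite{BM}; see \cite[Theorem 1.1]{Bo} for this formulation). We use two consequences.

First, $\M$ and $X$ have trivial Albanese variety, so $CH_0(\M)$ and $CH_0(X)$ are torsion-free by Roitman's theorem \cite{R}. We may therefore take all Chow groups with rational coefficients. Second, by G\"ottsche's formula \cite{G}, the topological Euler number $e(\M)=\deg c_m(T_\M)$ is the coefficient of $q^{m/2}$ in $\prod_{k\geq 1}(1-q^k)^{-24}$. This is positive, so
\begin{equation}\label{euler}
c_m(T_\M)\neq 0 .
\end{equation}

Suppose to begin with that there is a universal family $\E$ on $\M\times X$; the general case is treated below. The correspondence $c_2(\E)$ sends $[F]$ to $c_2(F)$, which gives the implication from left to right, as in \cite{SYZ}.

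For the converse, let $\E_1,\E_2$ be the two pullbacks of $\E$ to $\M\times\M\times X$. Throughout, $\pi$ denotes a projection forgetting the factor $X$, and pullbacks of complexes are derived. Set
$$\W=R\pi_*R\mathcal Hom(\E_1,\E_2)[1].$$
This is a perfect complex on $\M\times \M$ whose formation commutes with base change. Its fibre at $(E,F)$ is $R\Hom(E,F)[1]$.

\begin{proposition}
The diagonal $\Delta\subset\M\times\M$ has class $[\Delta]=c_m(\W)$ in $CH^m(\M\times\M)$.
\end{proposition}

Granting this, we conclude as in \cite{MZ}. Let $\W_F$ be the restriction of $\W$ to $\M\times\{F\}$. The proposition gives $[F]=c_m(\W_F)$, while Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
\ch \W_F=-\pi_*\bigl(\ch \E^\vee\cdot\rho^*(\ch F\cdot\td X)\bigr),
\end{equation}
where $\rho$ is the projection to $X$. Thus $[F]$ depends only on $\ch F\in CH^*(X)$. Since $\mathrm{Pic}(X)$ injects into $H^2(X,\mathbb Z)$, the vector $v$ fixes both the rank of $F$ and $c_1(F)\in CH^1(X)$. Hence $[F]$ depends only on $c_2(F)$.

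For stable sheaves, the proposition is due to Markman \cite[Theorem 1]{Ma1}, who built on work of Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Be}. It was extended to complexes in \cite{MZ}. The first half of the proof below is also familiar: the vanishing of $c_m(\W)$ away from the diagonal underlies the connectedness arguments of \cite{Mu} and \cite[\S 4]{KLS}, and is noted in \cite{MZ}. The difficulty is to see that the diagonal occurs with nonzero multiplicity, and in \cite{Ma1} and \cite{KLS} this is done by studying the degeneration of $\W$ on a blow-up. We instead read off the multiplicity by restricting to the diagonal. The class of that restriction is well known (see for instance \cite[\S 2.2]{BFMS}), but we have not found this use of it in the literature.

\begin{proof}[Proof of the proposition]
Any $E,F\in\M$ are stable of the same phase. So $\Ext^{i}(E,F)=0$ for $i<0$, and $\Hom(E,F)$ is $\mathbb C$ if $E\simeq F$ and zero otherwise. By Serre duality and the equality $\chi(E,F)=2-m$, the groups $\Ext^i(E,F)$ vanish for $i>2$, and their dimensions for $i=0,1,2$ are
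$$(0,\ m-2,\ 0)\quad\text{if } E\not\simeq F,\qquad\qquad (1,\ m,\ 1)\quad\text{if } E\simeq F.$$
Recall that on a reduced base, a perfect complex whose fibres have cohomology of constant dimension in each degree has locally free cohomology sheaves, compatible with base change. We apply this off the diagonal, and then on it.

Off $\Delta$, the complex $\W$ is a vector bundle of rank $m-2$, so $c_m(\W)$ vanishes there. As $\Delta$ is irreducible of codimension $m$, the excision sequence \cite[Proposition 1.8]{F} gives a number $\lambda$ such that
\begin{equation}\label{multiple}
c_m(\W)=\lambda\,[\Delta].
\end{equation}

Let $\delta:\M\to\M\times\M$ be the diagonal embedding. The cohomology sheaves of $\delta^*\W$ are the vector bundles
$$\mathcal Ext^0_\pi(\E,\E)\simeq\OO_\M,\qquad \mathcal Ext^1_\pi(\E,\E)\simeq T_\M,\qquad \mathcal Ext^2_\pi(\E,\E)\simeq\OO_\M,$$
in degrees $-1,0,1$. The isomorphisms are given by the identity, the Kodaira--Spencer map and the trace, each of which is bijective on fibres. Therefore $\delta^*c_m(\W)=c_m(T_\M)$. The self-intersection formula \cite[Corollary 6.3]{F} says that also $\delta^*[\Delta]=c_m(T_\M)$. Pulling back \eqref{multiple} by $\delta$ thus yields
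$$c_m(T_\M)=\lambda\, c_m(T_\M),$$
and $\lambda=1$ by \eqref{euler}.
\end{proof}

When there is no universal family, we run the same argument on a projective bundle over $\M$, a device taken from \cite[Theorem A.5]{Mu} and \cite[\S 3]{Ma1}. The stack of stable objects is a $\mathbb G_m$-gerbe over $\M$ \cite[Corollary 4.3.3]{L}. On a smooth projective variety, every class in $H^2_{\text{\'et}}(-,\mathbb G_m)$ is the class of a Brauer--Severi scheme, by Gabber's theorem \cite[\S 4.2]{CS}. So there is an \'etale-locally trivial $\mathbb P^N$-bundle $p:\PP\to\M$ on which the gerbe becomes trivial. In other words, $\PP\times X$ carries a family $\E$ whose member over $x\in\PP$ is the object $p(x)$.

The variety $\PP$ is smooth and projective. Let $h$ be an ample class on it, and let $d>0$ be the degree of $h^N$ on the fibres of $p$. Then $p_*(h^N\cdot p^*z)=d\,z$ for all $z\in CH^*(\M)$, so $p^*$ is injective. Moreover $h^N\cdot p^*[F]=d\,[x]$ for any point $x$ over $F$, since the fibre is a projective space. Hence if $[F_1]=[F_2]$, then points $x_1,x_2$ over $F_1,F_2$ have the same class in $CH_0(\PP)$, and the correspondence $c_2(\E)$ gives $c_2(F_1)=c_2(F_2)$.

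For the converse, define $\W$ on $\PP\times\PP$ by the same formula as before. It is a vector bundle of rank $m-2$ outside $(p\times p)^{-1}(\Delta)$. This locus is a $\mathbb P^N\times\mathbb P^N$-bundle over $\M$, hence smooth and irreducible of codimension $m$. Excision gives
$$c_m(\W)=\lambda\,(p\times p)^*[\Delta].$$
Now restrict to the diagonal of $\PP\times\PP$. The Kodaira--Spencer map $T_\PP\to\mathcal Ext^1_\pi(\E,\E)$ is fibrewise the differential of $p$, so it identifies the target with $T_\PP/T_{\PP/\M}=p^*T_\M$. The cohomology sheaves of the restricted complex are therefore $\OO_\PP$, $p^*T_\M$, $\OO_\PP$, and we obtain $p^*c_m(T_\M)=\lambda\,p^*c_m(T_\M)$. Since $p^*$ is injective, \eqref{euler} again gives $\lambda=1$.

Finally, let $\W_F$ be the restriction of $\W$ to $\PP\times\{x\}$, for a point $x$ over $F$. Then $p^*[F]=c_m(\W_F)$. Formula \eqref{grr} holds on $\PP$, so $p^*[F]$ depends only on $c_2(F)$. By the injectivity of $p^*$, so does $[F]$. This proves the theorem. \qed

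\medskip

\begin{remark}
The proof in \cite{MZ} resolves $\W$ by three vector bundles, determines the scheme structure of the degeneracy loci of both differentials, and then invokes \cite[Lemma 4]{Ma1}, whose proof contains the blow-up and the excess Porteous calculation. All of these steps are absent here, as are the generically finite covers used in \cite{MZ} when $\M$ is not fine.

The input we use in their place is $e(\M)\neq0$. It comes from G\"ottsche's formula and the deformation type of $\M$, and the latter is already the standard source of the vanishing of $H^1(\M,\mathbb Q)$ needed in \cite{MZ}. The deformation type is found by deforming $X$ and applying derived equivalences. Neither it nor G\"ottsche's formula relies on Markman's formula.
\end{remark}

\begin{remark}
The proof of the proposition is valid word for word with integer coefficients. It does not, however, give the analogue for abelian surfaces, which is covered by \cite{Ma1} and remarked on in \cite{MZ}. The moduli spaces then have Euler number zero, and restricting to the diagonal does not determine $\lambda$.
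\end{remark}

\end{document}
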